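\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ff}{\mathfrak f}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Topologies and nestings of monochromatic waves]{A short proof that monochromatic random waves display every topology and every nesting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canzani and Sarnak proved that the limiting laws for the topology and the nesting of the nodal components of monochromatic random waves have full support. We give a short proof of their theorem. To realize a rooted tree we write it as a string of brackets and place the brackets along the axis of a finite sum of Bessel beams. The zero set is then read off from one monotone phase function, in the same way in every dimension. Topological types are realized without real analytic hypersurfaces or continuation across a boundary.
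\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 2$ and write $E_1(\R^n)$ for the space of real valued solutions on $\R^n$ of
\begin{equation}\label{E:helm}
\Delta f+f=0.
\end{equation}
Let $V(f)=f^{-1}(0)$ and let $\mathcal C(f)$ be the set of its connected components. The components of $\R^n\setminus V(f)$ are called nodal domains. A compact connected smooth hypersurface in $\R^n$ has a bounded side, its \emph{inside}, by the Jordan--Brouwer theorem. We call $c\in\mathcal C(f)$ \emph{regular} if it is such a hypersurface and $\nabla f\neq0$ at every zero of $f$ on or inside $c$.

A regular component has two invariants. The first is its diffeomorphism type $t(c)$. It belongs to the set $H(n-1)$ of types of closed connected $(n-1)$-manifolds that embed in $\R^n$. The second is its tree end $e(c)$, which belongs to the set $\mathcal T$ of finite rooted trees. The vertices of $e(c)$ are the nodal domains inside $c$, two of them are adjacent when they share a boundary component, and the root is the one that borders $c$. The three theorems below are due to Canzani and Sarnak \cite{CS}, and our aim is to prove them more simply.

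\begin{theorem}\label{T:top}
Every $t\in H(n-1)$ equals $t(c)$ for a regular component $c$ of the zero set of some $f\in E_1(\R^n)$.
\end{theorem}

\begin{theorem}\label{T:nest}
Every $T\in\mathcal T$ equals $e(c)$ for a regular component $c$ of the zero set of some $f\in E_1(\R^n)$.
\end{theorem}

These statements are motivated by random waves. Let $g$ be a smooth metric on $S^n$ and let $\{\phi_k\}$ be a real orthonormal basis of eigenfunctions, $\Delta_g\phi_k=-\lambda_k^2\phi_k$. A monochromatic random wave is a constant multiple $f_\lambda$ of
\[
\sum_{\lambda\le\lambda_k\le\lambda+\eta(\lambda)}a_k\phi_k,\qquad 0\le \eta(\lambda)=o(\lambda),
\]
with independent standard Gaussian coefficients $a_k$. As in \cite[(3)]{CS}, we make the \emph{scaling assumption} that for each $x_0\in S^n$ the covariance of $u\mapsto f_\lambda(\exp_{x_0}(u/\lambda))$ converges with its derivatives, as $\lambda\to\infty$, to the kernel
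\begin{equation}\label{E:cov}
K(u,v)=\int_{S^{n-1}}e^{i\langle u-v,\xi\rangle}\,d\sigma(\xi).
\end{equation}
Here $\sigma$ is the uniform probability measure. A nodal component of $f_\lambda$ has a diffeomorphism type and a tree end, the latter being the smaller of the trees on its two sides. Building on the work of Nazarov and Sodin \cite{NS1,NS2}, Sarnak and Wigman \cite{SW} showed that the empirical distributions of these two invariants converge to deterministic probability measures $\mu_{\mathcal C}$ on $H(n-1)$ and $\mu_X$ on $\mathcal T$.

\begin{theorem}\label{T:main}
For monochromatic random waves on $(S^n,g)$ that satisfy the scaling assumption, the limit measures have full support:
\begin{enumerate}
\item[(i)] $\mu_{\mathcal C}(\{t\})>0$ for every $t\in H(n-1)$;
\item[(ii)] $\mu_X(\{T\})>0$ for every $T\in\mathcal T$.
\end{enumerate}
\end{theorem}

\begin{remark}
The two measures depend on $n$ alone, and they are also the limits on other closed manifolds \cite{SW}. Theorem \ref{T:main} therefore covers that case too.
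\end{remark}

We now describe the proofs and their relation to earlier work. Most of the difficulty has been in Theorem \ref{T:nest}. For $n=2$ it was proved in \cite{SW} by perturbing $\sin x_1\sin x_2$. In \cite{CS} a product of $n$ sines is perturbed. This calls for an approximation theorem of Mergelyan type on the codimension two skeleton of the cubic lattice, a recursive construction of unions of cubes, a local study of each kind of singularity, and an induction to identify the resulting nodal domains.

We need none of these steps. Our solution is the finite sum \eqref{E:F}. It is symmetric about an axis, on which it equals a slowly varying trigonometric polynomial with one zero for each bracket in the usual encoding of $T$. In a cylinder about the axis it is a positive function times $\sin\Theta$, where $\Theta$ decreases with the distance to the axis. The zero set in the cylinder is therefore determined by what happens on the axis.

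Several ingredients have a history. Sums of Bessel beams with a prescribed axial profile are the ``frozen waves'' of Zamboni-Rached \cite{ZR}, and $\Theta$ is a variant of the Pr\"ufer angle of Sturm--Liouville theory. Our sum is still a small perturbation of a product, as in \cite{Le,SW,CS}. Eremenko, Jakobson and Nadirashvili \cite{EJN} used an encoding close to ours, by chord diagrams, to prescribe the ovals of spherical harmonics on $S^2$.

For Theorem \ref{T:top} we keep the plan of \cite{CS} and of Enciso and Peralta-Salas \cite{EP1,EP2}, which is to find a local solution and approximate it by a global one. A small shift of the eigenvalue removes most of the machinery.

Section \ref{S:gauss} proves an approximation lemma and reduces Theorem \ref{T:main} to the other two theorems, by standard arguments. Theorem \ref{T:top} is proved in Section \ref{S:top}. Theorem \ref{T:nest} is proved in Section \ref{S:nest}, which can be read on its own.

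\section{Plane waves and the Gaussian field}\label{S:gauss}

Let $T_1$ be the real span of the functions $\cos\langle x,\xi\rangle$ and $\sin\langle x,\xi\rangle$ with $|\xi|=1$. The following is a case of the theorem of Lax and Malgrange \cite{La,Ma}. We include the usual duality proof, which is brief for this equation.

\begin{lemma}\label{L:runge}
Let $A\subset\R^n$ be a bounded open set with $\R^n\setminus A$ connected. Every solution $u$ of \eqref{E:helm} in $A$ is a limit of elements of $T_1$, uniformly with all derivatives on compact subsets of $A$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem it is enough to show that a distribution with compact support in $A$ that annihilates $T_1$ also annihilates $u$. Mollifying preserves the hypothesis, so we may assume that the distribution is a function $h\in C_c^\infty(A)$. Since $\widehat h$ vanishes on the unit sphere, $\widehat h(\xi)/(1-|\xi|^2)$ is a Schwartz function. Thus $h=(\Delta+1)v$ for a Schwartz function $v$.

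We claim that $v=0$ outside a ball about the origin that contains $A$ (this is Rellich's lemma). In that region each spherical harmonic coefficient of $v$, multiplied by $|x|^{n/2-1}$, solves a Bessel equation in $|x|$. It decays rapidly, while no nonzero solution of such an equation is $o(|x|^{-1/2})$. This proves the claim.

Off $\supp h$ the function $v$ solves \eqref{E:helm} and so is real analytic. It therefore vanishes on the unbounded component of $\R^n\setminus\supp h$, which contains $\R^n\setminus A$. Hence $v\in C_c^\infty(A)$, and $\int hu=\int v\,(\Delta+1)u=0$.
\end{proof}

Let $\ff$ be the centered Gaussian field on $\R^n$ with covariance \eqref{E:cov}. It is stationary and almost surely smooth. Let $\mathcal N(R)$ count the components of $V(\ff)$ contained in the ball $B(0,R)$. Let $\mathcal N_t(R)$ and $\mathcal N_T(R)$ count those with $t(c)=t$ and with $e(c)=T$. From \cite{SW} we use only the construction of the limit measures (Theorem 1.1(1) and Sections 3 and 4 there). It says that the expectations of these three counts, divided by $\vol B(0,R)$, have finite limits $\beta>0$, $\beta_t$ and $\beta_T$ as $R\to\infty$, and that
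\begin{equation}\label{E:mu}
\mu_{\mathcal C}(\{t\})=\beta_t/\beta,\qquad \mu_X(\{T\})=\beta_T/\beta.
\end{equation}
The next proposition is the barrier argument of \cite{NS1,NS2,SW}. It shows that Theorems \ref{T:top} and \ref{T:nest} imply Theorem \ref{T:main}.

\begin{proposition}\label{P:barrier}
If $f\in E_1(\R^n)$ and $c\in\mathcal C(f)$ is regular, then $\mu_{\mathcal C}(\{t(c)\})>0$ and $\mu_X(\{e(c)\})>0$.
\end{proposition}

\begin{proof}
Let $B$ be a closed ball with $c$ in its interior. The zeros of $f$ on or inside $c$ form finitely many closed hypersurfaces. Give them disjoint compact tubular neighborhoods in $B$, so thin that the derivative of $f$ along the fibers does not vanish. A smooth function close enough to $f$ in $C^1(B)$ has exactly one zero on each fiber, this zero is simple, and there are no other zeros inside $c$. Sliding along the fibers gives a diffeomorphism of $\R^n$ that carries the old hypersurfaces to the new ones. So every such function has a nodal component in $B$ with type $t(c)$ and tree end $e(c)$.

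Next we check that $\ff$ is this close to $f$ with positive probability. The law of $\ff|_B$ is a centered Gaussian measure on the separable Banach space $C^1(B)$, so its support $X$ is a closed linear subspace \cite[Theorem 3.6.1]{Bo}. If a continuous linear functional $\Lambda$ vanishes on $X$, then
\[
0=\mathbb E\big[\Lambda(\ff)^2\big]=\int_{S^{n-1}}\big|\Lambda(e^{i\langle\cdot,\xi\rangle})\big|^2\,d\sigma(\xi),
\]
so $\Lambda$ vanishes on $T_1$. Hence $X$ contains $T_1$. By Lemma \ref{L:runge}, applied to a larger ball, it contains $f$.

For large $R$, the ball $B(0,R)$ contains at least a constant times $R^n$ disjoint translates of $B$. By stationarity, each of them has the same positive probability of containing a component with type $t(c)$ and tree end $e(c)$. Summing these probabilities gives $\beta_{t(c)}>0$ and $\beta_{e(c)}>0$, and we conclude by \eqref{E:mu}.
\end{proof}

\section{Prescribing the topology of a component}\label{S:top}

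Here we prove Theorem \ref{T:top}. Let $\Sigma\subset\R^n$ be a smooth hypersurface of type $t$ and let $A$ be its inside. Both $A$ and $\R^n\setminus A$ are connected. Let $\kappa$ be the lowest Dirichlet eigenvalue of $-\Delta$ in $A$. It is simple, and has an eigenfunction $\phi\in C^\infty(\overline A)$ that is positive in $A$. By Hopf's lemma the inward normal derivative of $\phi$ is positive on $\Sigma$. (These facts, and the estimate used below, can be found in \cite[Sections 6.3--6.5]{Ev}.) Scale $\phi$ so that $\int_A\phi^2=\int_A\phi$, that is, so that $1-\phi$ is orthogonal to $\phi$.

For small $\tau>0$ let $v_\tau$ solve
\[
(\Delta+\kappa+\tau)v_\tau=1-\phi\quad\text{in }A,\qquad v_\tau=0\quad\text{on }\Sigma.
\]
The right side has no component along $\phi$, so the eigenfunction expansion shows that $v_\tau$ stays bounded in $L^2(A)$ as $\tau\to0$. Iterating the Dirichlet estimate $\|v\|_{H^{k+2}}\le C_k(\|\Delta v\|_{H^k}+\|v\|_{L^2})$, we see that it stays bounded in every $H^k(A)$, and hence in $C^1(\overline A)$. Set
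\[
u_\tau=\phi+\tau v_\tau-\frac{\tau}{\kappa+\tau}.
\]
Then $(\Delta+\kappa+\tau)u_\tau=\tau\phi+\tau(1-\phi)-\tau=0$. Moreover $u_\tau<0$ on $\Sigma$, and $u_\tau\to\phi$ in $C^1(\overline A)$ as $\tau\to0$.

Let $r$ denote the distance to $\Sigma$ on $\overline A$. Choose $a>0$ so small that the normal segments identify $\{r\le a\}$ with $\Sigma\times[0,a]$ and that $\partial_r\phi>0$ there. Fix $\tau$ small, and then $b\in(0,a)$ small. The function $u=u_\tau$ then satisfies
\begin{equation}\label{E:three}
u<0\ \text{ on }\{r=b\},\qquad \partial_ru>0\ \text{ on }\{b\le r\le a\},\qquad u>0\ \text{ on }\{r\ge a\}.
\end{equation}
These are strict inequalities on compact subsets of $A$. By Lemma \ref{L:runge}, rescaled, they also hold for some solution $u$ of $(\Delta+\kappa+\tau)u=0$ on all of $\R^n$.

By \eqref{E:three} and the implicit function theorem, the zeros of this $u$ in $\{r\ge b\}$ form the graph of a smooth function $\Sigma\to(b,a)$. The graph is a component of $V(u)$ diffeomorphic to $\Sigma$. We have $\nabla u\ne0$ on it and $u>0$ inside it, so it is regular. The function $f(x)=u(x/\sqrt{\kappa+\tau})$ proves the theorem. \qed

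\medskip
The first Dirichlet eigenfunction is also the starting point in \cite{CS} and \cite{EP2}. There $\Sigma$ is first made real analytic by Whitney's theorem, so that $\phi$ continues across it. Replacing $\phi$ by $u_\tau$ moves the zero set into $A$, and no continuation is needed.

\section{Prescribing the nesting of nodal domains}\label{S:nest}

Write points of $\R^n$ as $(x_1,y)$ with $y\in\R^m$, where $m=n-1\ge1$. We look for a solution that depends only on $x_1$ and $|y|$. Where its zero set crosses the axis $y=0$, it typically does so as a cap that opens to the right or to the left, like a bracket. We shall prescribe these brackets and show that matching ones close up into spheres.

\subsection{The profile on the axis}

Let $T$ have $N$ vertices. Its \emph{word} consists of an opening bracket, then the words of the subtrees rooted at the children of the root, and then a closing bracket. For example, a root with two leaves has the word $(\,(\,)\,(\,)\,)$. The vertices of $T$ correspond to the matching pairs of brackets, and the descendants of a vertex correspond to the pairs that its pair encloses. Record the word as $w_0,\dots,w_{2N-1}$, with $+1$ for an opening bracket and $-1$ for a closing one. Put $z_k=k\pi/N$.

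Trigonometric polynomials are dense in $C^1(\R/2\pi\Z)$, so there is a real one, $Q$, with $w_kQ'(z_k)>0$ for $0\le k<2N$. After adding a constant we have $Q>0$. Define
\[
P(z)=Q(z)\sin Nz.
\]
The zeros of $P$ are the points $z_k$, and
\begin{equation}\label{E:P}
P'(z_k)=(-1)^kNQ(z_k),\qquad P''(z_k)=2(-1)^kNQ'(z_k).
\end{equation}
In particular $P$ and $P''$ have no common zero. For $0<\ep\le1$, the function $\zeta=\ep P''+iP$ therefore satisfies
\begin{equation}\label{E:zeta}
|\zeta|\ge \alpha\ep,\qquad \alpha:=\min|P''+iP|>0.
\end{equation}
Since $\zeta(0)>0$, we can write $\zeta=|\zeta|e^{i\theta}$ with $\theta$ smooth on $\R$ and $\theta(0)=0$.

A \emph{bracket interval} is an interval $[z_k,z_{k'}]$ such that the brackets at positions $k<k'$ match. The bracket intervals, ordered by inclusion, form a copy of $T$ with root $I_0=[0,z_{2N-1}]$.

\begin{lemma}\label{L:axis}
On $I_0$ we have $0\le\theta\le N\pi$, and $\theta'\neq0$ wherever $\theta\in\pi\Z$. The components of the sets $\{z\in I_0:\theta(z)\ge\ell\pi\}$, for $\ell=0,1,2,\dots$, are exactly the bracket intervals.
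\end{lemma}

\begin{proof}
We have $\theta\in\pi\Z$ exactly at the zeros of $P$. By \eqref{E:P},
\[
\theta'(z_k)=\im\frac{\zeta'(z_k)}{\zeta(z_k)}=\frac{Q(z_k)}{2\ep Q'(z_k)},
\]
which has the sign of $w_k$. So $\theta$ crosses a multiple of $\pi$ upward at each opening bracket and downward at each closing one. By induction, $(h_k-1)\pi<\theta<h_k\pi$ on $(z_k,z_{k+1})$, where $h_k=w_0+\dots+w_k$. The bounds on $\theta$ follow, because $1\le h_k\le N$ for $0\le k<2N-1$. A component of $\{\theta\ge\ell\pi\}$ begins at an opening bracket $k$ with $h_k=\ell+1$. It ends at the first $k'>k$ with $h_{k'}=\ell$, and this is the matching bracket. Every opening bracket begins one such component.
\end{proof}

We call $\ell$ the \emph{level} of the bracket interval. Thus $\theta=\ell\pi$ at its endpoints, $\theta>\ell\pi$ between them, and $\theta<\ell\pi$ just outside.

\subsection{The wave and its phase}

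Let $j$ be the entire function
\[
j(s)=\Gamma(\tfrac m2)\,\big(\tfrac{\sqrt s}{2}\big)^{1-\frac m2}J_{\frac m2-1}(\sqrt s),
\]
so that $j(|y|^2)$ is the radial solution of \eqref{E:helm} in $\R^m$ with value $1$ at the origin. For $n=2$ it is $\cos\sqrt s$. In the variable $s=|y|^2$ the radial Laplacian is $L=4s\partial_s^2+2m\partial_s$, and
\begin{equation}\label{E:L}
L\big[j(\kappa s)\big]=-\kappa\, j(\kappa s)\qquad\text{for all }\kappa\in\R.
\end{equation}
Write $P(z)=\sum_\nu p_\nu e^{i\nu z}$, a finite sum, and define
\begin{equation}\label{E:F}
F(z,s)=\sum_\nu p_\nu\, e^{i\nu z}\,j\big((1-\ep\nu^2)s\big),\qquad f(x_1,y)=F\big(\sqrt\ep\,x_1,|y|^2\big).
\end{equation}
The function $f$ is real because $p_{-\nu}=\overline{p_\nu}$, and each of its terms solves \eqref{E:helm} by \eqref{E:L}. So $f\in E_1(\R^n)$. We will show that for small $\ep$ it has a regular nodal component with tree end $T$.

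Taylor's formula in $\ep$ gives
\begin{equation}\label{E:taylor}
F(z,s)=P(z)\,j(s)+\ep P''(z)\,sj'(s)+E(z,s).
\end{equation}
The error $E$ is real, $E(z,0)=0$, and $|E|+|\partial_sE|=O(\ep^2)$ uniformly for $z\in\R$ and bounded $s$. The first two terms add up to $\im\big(\zeta(z)\gamma(s)\big)$, where
\[
\gamma(s)=j(s)+i\,sj'(s).
\]

\begin{lemma}\label{L:radial}
On $[0,\infty)$ the function $\gamma$ has no zeros, and $\gamma=|\gamma|e^{-i\psi}$ with $\psi(0)=0$, $\psi'>0$ and $\psi(s)\to\infty$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Put $b(s)=sj'(s)$ and $W=jb'-bj'$. From \eqref{E:L} and its derivative in $\kappa$, both at $\kappa=1$, we get $Lj=-j$ and $Lb=-b-j$. Hence
\[
4sW'+2mW=jLb-bLj=-j^2 .
\]
This gives $W(0)=-1/(2m)$ and $(s^{m/2}W)'=-\frac14s^{m/2-1}j^2$, so $W<0$ on $[0,\infty)$. Therefore $\gamma\neq0$ and $\psi'=-W/|\gamma|^2>0$. We may take $\psi(0)=0$ because $\gamma(0)=1$. Finally, $\psi\in\frac\pi2+\pi\Z$ at each of the infinitely many positive zeros of $j$, so $\psi\to\infty$.
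\end{proof}

Fix $S$ with $\psi(S)>(N+1)\pi$. This choice does not depend on $\ep$.

\begin{proposition}\label{P:phase}
For small $\ep>0$ there are smooth functions $\rho>0$ and $\Theta$ on $\R\times[0,S]$ such that
\[
F=\rho\sin\Theta,\qquad \partial_s\Theta<0,\qquad \Theta(z,0)=\theta(z),
\]
and $\Theta(z,S)<0$ for $z\in I_0$.
\end{proposition}

\begin{proof}
By \eqref{E:taylor},
\[
F=\im\big(\zeta\gamma\,(1+q)\big),\qquad q:=\frac{iE}{\zeta\gamma}.
\]
The function $\zeta$ does not depend on $s$, and $\gamma$ does not depend on $\ep$. So \eqref{E:zeta} and Lemma \ref{L:radial} give $|q|+|\partial_sq|=O(\ep)$ on $\R\times[0,S]$. Once $|q|<1$ we may set
\[
\rho=|\zeta\gamma\,(1+q)|,\qquad \Theta(z,s)=\theta(z)-\psi(s)+\Arg\big(1+q(z,s)\big),
\]
where $|\Arg(1+q)|<\pi/2$. Then $F=\rho\sin\Theta$, and $\partial_s\Theta=-\psi'+O(\ep)$ is negative for small $\ep$. Since $q(z,0)=0$, we have $\Theta(z,0)=\theta(z)$. For $z\in I_0$, Lemma \ref{L:axis} gives $\Theta(z,S)<N\pi-(N+1)\pi+\pi/2<0$.
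\end{proof}

\subsection{Proof of Theorem \ref{T:nest}}

Fix $\ep$ as in Proposition \ref{P:phase}, and use $(z,y)$ with $z=\sqrt\ep\,x_1$ as coordinates on $\R^n$. In the cylinder $|y|^2<S$, the zeros of $f$ are the points where $\Theta(z,|y|^2)\in\pi\Z$. At those with $z\in I_0$ we have $\nabla f\neq0$. Off the axis this follows from $\partial_s\Theta<0$, and on the axis from $\theta'\ne0$.

Let $I$ be a bracket interval of level $\ell$. For $z\in I$, the function $\Theta(z,\cdot)$ decreases strictly on $[0,S]$ from $\theta(z)\ge\ell\pi$ to a negative value. It thus takes the value $\ell\pi$ at a single point $s_I(z)\in[0,S)$. The function $s_I$ is continuous and vanishes exactly at the endpoints of $I$. Hence
\[
B_I=\{(z,y):\ z\in I,\ |y|^2\le s_I(z)\}
\]
is a closed topological ball, whose boundary $c_I=\{z\in I,\ |y|^2=s_I(z)\}$ lies in $V(f)$.

Conversely, if $\Theta(z,|y|^2)=\ell\pi$ then $\theta(z)\ge\ell\pi$. This has two consequences. First, every zero of $f$ close enough to $c_I$ has $z\in I$ and so lies on $c_I$. Thus $c_I\in\mathcal C(f)$. Second, since $\Theta\ge0$ on $B_{I_0}$, Lemma \ref{L:axis} shows that every zero of $f$ in $B_{I_0}$ lies on some $c_I$. In particular $c_{I_0}$ is regular.

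If $I$ and $J$ are disjoint bracket intervals, then $B_I$ and $B_J$ are disjoint. If $J\subsetneq I$, then $J$ lies in the interior of $I$ and has a higher level. In that case $s_J<s_I$ on $J$, and $B_J$ lies inside $c_I$. So the spheres $c_I$ are nested exactly as the bracket intervals are.

Let $\Omega_I$ be the inside of $c_I$ with the balls $B_J$ removed, where $J$ runs over the children of $I$. Each point of $\Omega_I$ can be moved straight away from the axis, within $\Omega_I$, into a thin inner collar of $c_I$. Hence $\Omega_I$ is connected, and the sets $\Omega_I$ are the nodal domains inside $c_{I_0}$. The boundary of $\Omega_I$ consists of $c_I$ and the spheres $c_J$ of its children. Therefore $e(c_{I_0})=T$. \qed

\medskip
Together with Theorem \ref{T:top} and Proposition \ref{P:barrier}, this also completes the proof of Theorem \ref{T:main}.

\end{document}
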